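# A short proof, without chaining, of the tail empirical central limit theorem under extremal independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilayi-Biakana, Kulik and Soulier proved a functional central limit theorem for the two-parameter tail empirical process of an extremally independent, β-mixing time series. We give a short proof of the full theorem that uses no entropy, Vapnik–Chervonenkis (VC) theory or chaining. By Jensen's inequality, each cluster of exceedances can be replaced by one of its points, chosen at random. Lévy's reflection inequality then controls the supremum.

## 1. The theorem, earlier proofs, and what is new

Let $(X_j)_{j\in\mathbb Z}$ be a strictly stationary real sequence, and fix $h\ge1$ and $s_0>0$. Put $\bar F(x)=P(|X_0|>x)$. The mixing coefficient $\beta_\ell$ is the total variation distance between the joint law of $(X_j)_{j\le0}$ and $(X_j)_{j\ge\ell}$ and the product of their laws.

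Let $u=u_n\to\infty$, and write $p=\bar F(u)$ and $k=np$. We usually suppress the index $n$. The hypotheses are as follows.

**(A) Tails.** The function $\bar F$ is regularly varying with index $-\alpha<0$. There are a positive function $b$, regularly varying with index $\kappa$, and a continuous distribution function $\Psi$ such that
$$P\big(X_h\le b(x)y\ \big|\ |X_0|>x\big)\to\Psi(y)\qquad(x\to\infty,\ y\in\mathbb R).$$

**(B) Extremal independence.** For each $j\ge1$, $P(|X_0|>x,\ |X_j|>x)=o(\bar F(x))$.

**(C) Mixing.** We have $k\to\infty$, and there are integers $r=r_n\to\infty$ and $\ell=\ell_n\to\infty$ with
$$\ell/r\to0,\qquad rp\to0,\qquad (n/r)\beta_\ell\to0.$$

**(D) Anticlustering.** With $c_{n,j}=p^{-1}P(|X_0|>us_0,\ |X_j|>us_0)$,
$$\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{m<j\le r}c_{n,j}=0.$$

For $s\ge s_0$ and $y\in\mathbb R$, define
$$T_n(s,y)=\frac1k\sum_{j=1}^{n-h}\mathbf 1\{|X_j|>us,\ X_{j+h}\le b(u)y\},\qquad T(s,y)=s^{-\alpha}\Psi(s^{-\kappa}y).$$

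**Theorem.** *Under (A)–(D), the process $G_n=\sqrt k\,(T_n-ET_n)$ converges weakly in $\ell^\infty([s_0,\infty)\times\mathbb R)$ to a tight centred Gaussian process $G$ with*
$$\operatorname{cov}\big(G(s,y),G(t,z)\big)=T(s\vee t,\,y\wedge z).$$
*If moreover*
$$\sqrt k\sup_{s\ge s_0,\,y\in\mathbb R}\big|p^{-1}P(|X_0|>us,\ X_h\le b(u)y)-T(s,y)\big|\to0,\tag{1}$$
*then $\sqrt k\,(T_n-T)$ converges weakly to $G$ as well.*

This is Theorem 2.5 of [1], the main limit theorem of that paper, with no added hypothesis. Conditions (A) and (B) are the parts of its model assumptions that we need, with $b,\kappa,\Psi$ standing for $b_h,\kappa_h,\Psi_h$. Conditions (C), (D) and (1) come from its Assumptions 2.1, 2.2 and 2.3. We do not revisit the later results of [1] on particular estimators, which require further hypotheses.

### Earlier proofs

The difficulty is tightness. The process has two parameters, and the hypotheses control only the second moment of the number of exceedances in a block of length $r$.

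In [1], tightness comes from an abstract theorem for VC classes (Theorem 6.3 there). That theorem is stated without proof and rests on the random entropy central limit theorem [11, Theorem 2.11.1]. The Lindeberg condition and two hypotheses of the abstract theorem are checked by reference to a preprint version of [8]. Written out in full, this route needs symmetrization, sub-Gaussian chaining, covering bounds for VC classes and control of a random semimetric.

The other approaches I know also use entropy.

- Drees and Rootzén [4] give the general theory for functionals of clusters, under bracketing or random entropy conditions. Drees and Neblung [3] extend it to sliding blocks under conditions of the same kinds.
- Drees and Knežević [2] verify an entropy condition for a related two-parameter process. They assume in addition a bound on triple exceedances and $r=o(\sqrt k)$.
- The revised version of Kulik, Soulier and Wintenberger [8] treats linearly ordered classes. It leaves out two-parameter tightness as "much more technical".

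### What is new

The contribution is the proof. One elementary inequality, the Lemma below, replaces the entropy theory. It gives tightness and also disposes of the short blocks. A single count of pairs of exceedances supplies its error term, the limiting covariance and the Lindeberg condition.

Blocking goes back to Bernstein. The total variation bound in Step 1 is classical [5], as are symmetrization and Lévy's inequality [9]. Iterating a maximal inequality over coordinates is an old device; see [12]. Drawing one point from each cluster is used for estimation in [6], and resembles Maurey's empirical method. I have not seen it used to prove tightness.

We quote two textbook limit theorems: Lindeberg's central limit theorem for real triangular arrays, and the following characterization of weak convergence.

**Criterion** [10, Theorem 18.14]. Bounded random functions $G_n$ on a set $\Theta$ converge weakly in $\ell^\infty(\Theta)$ to a tight limit if and only if:

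1. their finite-dimensional distributions converge;
2. for all $\varepsilon,\eta>0$ there is a finite partition $(\Theta_a)$ of $\Theta$ with
$$\limsup_n P^*\Big(\max_a\sup_{t,t'\in\Theta_a}|G_n(t)-G_n(t')|\ge\varepsilon\Big)\le\eta .$$

## 2. A maximal inequality

A *quadrant* is a set $Q_{s,y}=(s,\infty)\times(-\infty,y]$. Below, $\sup_Q$ runs over all quadrants. By right-continuity, rational corners suffice, so these suprema are measurable. A *point measure* is a finite sum of unit point masses.

**Lemma.** *Let $\xi_1,\dots,\xi_m$ be independent random point measures on $\mathbb R^2$ with bounded total masses $N_i$. For $L\ge1$, put*
$$\lambda=\sum_iE\xi_i,\qquad \zeta=\sum_i\xi_i-\lambda,\qquad R_L=\sum_iE[N_i^2;\,N_i>L].$$
*Then, for every finite family of disjoint Borel sets $S_a$,*
$$\Big(E\max_a\sup_Q|\zeta(Q\cap S_a)|\Big)^2\le 14L^2\Big(\sum_a\big[\lambda(S_a)^2+\lambda(S_a)\big]\Big)^{1/2}+14R_L .$$

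The Theorem needs only $L=1$.

We recall Lévy's inequality and its proof. Let $v_1,\dots,v_m$ lie in a normed space, let $\varepsilon_i$ be independent fair signs, and put $w_j=\sum_{i\le j}\varepsilon_iv_i$. Consider the event that $j$ is the first index with $\|w_j\|>t$. Flipping all signs after the $j$th preserves this event and turns $w_m$ into $2w_j-w_m$. At least one of these two vectors has norm greater than $t$. Summing over $j$ gives $P(\max_j\|w_j\|>t)\le2P(\|w_m\|>t)$, and hence
$$E\max_j\|w_j\|^4\le2E\|w_m\|^4.\tag{2}$$

*Proof of the Lemma.* Write $\|\nu\|=\max_a\sup_Q|\nu(Q\cap S_a)|$. Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and let the signs $\varepsilon_i$ be independent of everything else. By Jensen's inequality and symmetry,
$$E\|\zeta\|\le E\Big\|\sum_i\varepsilon_i(\xi_i-\xi_i')\Big\|\le2E\Big\|\sum_i\varepsilon_i\xi_i\Big\|.$$

*Keep one point of each cluster.* Independently for each $i$ with $N_i\ge1$, choose $Y_i$ uniformly among the $N_i$ points of $\xi_i$. Indices with $N_i=0$ are omitted from all sums and counts involving $Y_i$. Given the measures and the signs, $N_i\delta_{Y_i}$ has mean $\xi_i$. So Jensen's inequality gives
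$$E\|\zeta\|\le2E\|\nu\|,\qquad\text{where }\ \nu=\sum_i\varepsilon_iN_i\delta_{Y_i}.\tag{3}$$

*Reflect twice.* Fix $a$, condition on all the $N_i$ and $Y_i=(x_i,y_i)$, and write $E_\varepsilon$ for expectation over the signs. In the next display, sums run over the indices with $Y_i\in S_a$, and $V_a$ is the sum of $N_i^2$ over these indices. We have
$$E_\varepsilon\sup_{s,y}\Big|\sum_{x_i>s,\ y_i\le y}\varepsilon_iN_i\Big|^4
\le2E_\varepsilon\sup_y\Big|\sum_{y_i\le y}\varepsilon_iN_i\Big|^4
\le4E_\varepsilon\Big|\sum\varepsilon_iN_i\Big|^4\le12V_a^2 .$$
The first inequality is (2) for the functions $y\mapsto N_i\mathbf 1\{y_i\le y\}$ in the supremum norm, listed by decreasing $x_i$. The second is (2) for the numbers $N_i$, listed by increasing $y_i$. The third follows by expanding the fourth power.

Bounding the maximum over $a$ by the sum gives $E_\varepsilon\|\nu\|^4\le12\sum_aV_a^2$. With (3), this yields
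$$(E\|\zeta\|)^2\le4E\|\nu\|^2\le4\sqrt{12}\;E\Big(\sum_aV_a^2\Big)^{1/2}.\tag{4}$$

*Count.* Let $K_a=\#\{i:Y_i\in S_a\}$. The indices with $N_i\le L$ contribute at most $L^2K_a$ to $V_a$. Every other index contributes to at most one $V_a$. By the triangle inequality for the Euclidean norm,
$$\Big(\sum_aV_a^2\Big)^{1/2}\le L^2\Big(\sum_aK_a^2\Big)^{1/2}+\sum_iN_i^2\mathbf 1\{N_i>L\}.$$
Each $K_a$ is a sum of independent indicators with $EK_a\le\lambda(S_a)$. Hence $EK_a^2\le\lambda(S_a)^2+\lambda(S_a)$. Take expectations, use the concavity of the square root, and substitute in (4). Since $4\sqrt{12}<14$, the Lemma follows. ∎

## 3. Proof of the Theorem

Put $Z_j=(|X_j|/u,\ X_{j+h}/b(u))$ and $D=(s_0,\infty)\times\mathbb R$. The convergence in (A) is uniform in $y$, because $\Psi$ is continuous. Therefore
$$\frac{P(Z_0\in Q_{s,y})}{p}
=\frac{\bar F(us)}{\bar F(u)}\,P\Big(\frac{X_h}{b(us)}\le\frac{b(u)}{b(us)}\,y\ \Big|\ |X_0|>us\Big)\to T(s,y).\tag{5}$$
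This also holds for $y=\infty$, with limit $s^{-\alpha}$. In particular $P(Z_0\in D)=O(p)$.

### Step 1. Blocks

Take $n$ so large that $\ell+h\le r$. Cut $\{1,\dots,n-h\}$ into consecutive intervals, alternately *long* (length $r$) and *short* (length $\ell+h$). The last interval may be incomplete. For each interval $I$, put
$$\xi_I=\sum_{j\in I:\ Z_j\in D}\delta_{Z_j},\qquad N_I=\xi_I(D).$$
Then $G_n=G_n^{\rm long}+G_n^{\rm short}$, where each part is $k^{-1/2}\sum_I(\xi_I-E\xi_I)(Q_{s,y})$, summed over the intervals of one type.

Successive $\xi_I$ of the same type depend on stretches of $(X_j)$ more than $\ell$ apart. Detaching these blocks one at a time shows that their joint law is within $(n/r)\beta_\ell\to0$, in total variation, of the product of their laws. We study the two parts separately, so in each we may assume that the $\xi_I$ are independent. The symbols $\lambda,\zeta,R_L$ refer to the part under discussion.

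If $N\ge2$, then $N^2\le4\binom N2$. Also, $\binom{N_I}2$ counts the pairs of exceedances in $I$. Hence, for either part,
$$R_1\le4\sum_IE\binom{N_I}2\le4k\sum_{j=1}^rc_{n,j}=o(k).\tag{6}$$
The last equality holds because $c_{n,j}\to0$ for each fixed $j$ by (B), while (D) controls the rest of the sum.

### Step 2. The short blocks are negligible

Their total length is at most $(n/r)(\ell+h)=o(n)$, so $\lambda(D)=o(k)$. The Lemma, with $L=1$ and the single set $D$, gives
$$\big(E\sup|G_n^{\rm short}|\big)^2\le14\big(\lambda(D)+1+R_1\big)/k\to0.$$

It remains to check the Criterion for $G_n^{\rm long}$. The long blocks have total length $n-o(n)$, so from now on (5) gives
$$\lambda(Q_{s,y})/k\to T(s,y)\qquad(s\ge s_0,\ y\le\infty).\tag{7}$$

### Step 3. Finite-dimensional distributions

Let $f=\sum_a\theta_a\mathbf 1_{Q_{t_a,z_a}}$ be a finite linear combination with all $t_a\ge s_0$, scaled so that $|f|\le1$. By (7),
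$$\lambda(f^2)/k\to\sigma^2:=\sum_{a,a'}\theta_a\theta_{a'}\,T(t_a\vee t_{a'},\,z_a\wedge z_{a'}).$$

Put $U_I=\xi_I(f)$. The numbers $U_I^2$ and $\xi_I(f^2)$ lie in $[0,N_I^2]$, and they are equal when $N_I\le1$. Moreover $|EU_I|\le EN_I=O(rp)\to0$, uniformly in $I$. Thus
$$\Big|\sum_I\operatorname{var}U_I-\lambda(f^2)\Big|\le R_1+O(rp)\,\lambda(D)=o(k).$$

Fix $\eta>0$. For large $n$ we have $|U_I-EU_I|\le N_I+1$ and $\eta\sqrt k>2$. So $|U_I-EU_I|>\eta\sqrt k$ forces $N_I\ge2$, and
$$\sum_IE\big[(U_I-EU_I)^2;\ |U_I-EU_I|>\eta\sqrt k\big]\le4R_1=o(k).$$
Lindeberg's theorem gives $\zeta(f)/\sqrt k\Rightarrow N(0,\sigma^2)$. Since $f$ is arbitrary, the finite-dimensional distributions converge to those of $G$.

### Step 4. Oscillations

Fix $\delta>0$. Choose finite grids $s_0<s_1<\dots<s_J=\infty$ and $-\infty=y_0<\dots<y_{J'}=\infty$. They cut $D$ into vertical strips and into horizontal strips:
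$$A_i=\{(x,y)\in D:s_{i-1}<x\le s_i\},\qquad B_j=\{(x,y)\in D:y_{j-1}<y\le y_j\}.$$
By (7) and the continuity of $\Psi$, we can choose the grids so that $\lim_n\lambda(S)/k\le\delta$ for every strip $S$. In each family these limits sum to $s_0^{-\alpha}$. Put
$$M_A=k^{-1/2}\max_i\sup_Q|\zeta(Q\cap A_i)|,$$
and define $M_B$ likewise. The Lemma with $L=1$, together with (6) and $k\to\infty$, gives
$$\limsup_n\,(EM_A)^2\le14\,(\delta s_0^{-\alpha})^{1/2},\tag{8}$$
and the same bound for $M_B$.

If $s_{i-1}\le s<s_i$ and $y_{j-1}\le y<y_j$, we have the disjoint union
$$Q_{s,y}=Q_{s_i,y_{j-1}}\ \sqcup\ (Q_{s,y}\cap A_i)\ \sqcup\ (Q_{s_i,y}\cap B_j).$$
Here $Q_{\infty,y}$ and $Q_{s,-\infty}$ are empty. The first set on the right depends only on $(i,j)$. So $G_n^{\rm long}$ oscillates by at most $2(M_A+M_B)$ on each of these finitely many cells, which partition $[s_0,\infty)\times\mathbb R$.

Since $\delta$ is arbitrary, (8) and Markov's inequality give the second condition of the Criterion. Hence $G_n^{\rm long}\Rightarrow G$, and by Step 2, $G_n\Rightarrow G$.

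Finally, $ET_n(s,y)=(1-h/n)\,p^{-1}P(Z_0\in Q_{s,y})$. Under (1), therefore,
$$\sqrt k\sup|ET_n-T|=o(1)+O(\sqrt k/n)\to0.$$
This proves the second assertion. ∎

## 4. Complement: tightness without extremal independence

This section is not needed for the Theorem. It shows that the same argument works when exceedances do cluster.

**Proposition.** *Assume (C), (D) and regular variation of $\bar F$ with index $-\alpha<0$. In the definition of $T_n$, replace $X_{j+h}/b(u)$ by any real variable $W_{n,j}=g_n(X_j,\dots,X_{j+h})$. Suppose that the law of $W_{n,0}$, given $|X_0|>us_0$, converges weakly to a continuous distribution. Then $G_n$ converges weakly in $\ell^\infty([s_0,\infty)\times\mathbb R)$ as soon as its finite-dimensional distributions converge.*

*Proof.* Only (6) needs replacing. Among $N\ge2m+2$ distinct integers, at least $\binom{N-m}2\ge N^2/8$ pairs are more than $m$ apart. Hence
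$$R_{2m+1}\le8k\sum_{m<j\le r}c_{n,j}.$$
By (D), $\lim_{L\to\infty}\limsup_nR_L/k=0$. Steps 2 and 4 use (5) only through the limiting masses of $D$ and of the strips, which the present hypotheses supply. Repeat those steps with general $L$. Let $n\to\infty$, then $\delta\to0$, then $L\to\infty$. ∎

For $W_{n,j}=X_{j+h}/|X_j|$ with a continuous limit law, this gives the two-parameter tightness left out in [8].
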